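# Nonlinear I-V Characteristics of a Mesoscopic Conductor with Exact Exchange and Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how the gauge invariant Green's function theory of nonlinear DC transport can be made exact. Consider a multi-probe tight-binding conductor with any interaction, at any bias and temperature, in which no orbital is exactly empty or full. We prove that a static local exchange-correlation potential exists for which the Green's function and Poisson equations give the exact charge pile-up. With one more real parameter per independent current, and one more term in the current formula, they give the exact currents as well. An exchange-correlation bias cannot take the place of this extension. For two Hubbard dots in series we obtain the I-V curve near a resonance analytically, with a controlled error. Its current exceeds, by an arbitrarily large factor, that of every local Landauer description with the correct charges. Thus the Kohn-Sham system assumed in steady-state density functional theory does not always exist.

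## I. Introduction

A diode or a transistor is described by its full current-voltage (I-V) characteristics. To predict them for a coherent conductor, one has to find the current together with the charge that the bias piles up, because this charge changes the potential seen by the electrons. Only then is the result gauge invariant, that is, unchanged when all voltages are shifted by the same amount. Büttiker and Christen [1] built this requirement into scattering matrix theory. Wang, Wang and Guo [2] carried it to arbitrary bias by coupling nonequilibrium Green's functions (NEGF) [3] to the Poisson equation, with exchange and correlation included through a local potential $V_{xc}$. Equations of this form are now standard in first-principles transport [4]. The mathematical work on them [5–7] concerns the mean-field model, and reaches the many-body problem only for weak interactions [7].

It is natural to ask whether $V_{xc}$ can be chosen so that the theory is exact. In equilibrium, lattice densities and one-body density matrices can be reproduced by non-interacting electrons [8]. The proofs use a minimum principle which is not available under bias. Time-dependent density functional theory suggests that the Landauer formula survives if the bias receives an exchange-correlation correction [9].

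The most complete theory of this kind is the steady-state density functional theory (i-DFT) of Stefanucci and Kurth [10]. They proved that density and current determine the gate potential and the bias in a window around zero bias. They *assumed* that a non-interacting, or Kohn-Sham, conductor with the same density and current exists. Such conductors have been found numerically for short chains [11], and the assumption underlies present work on multiple quantum dots [12]. To our knowledge it has been neither proved nor disproved at general bias, even for the density alone.

Here we settle both questions for tight-binding conductors. The density can be reproduced at every bias, whereas density and current together cannot always be reproduced in Landauer form. We also give an extension of the equations of Ref. 2 that reproduces both, with no more parameters than i-DFT. Section II presents these equations. Section III proves that they are exact and that an extension is necessary. Section IV is a summary.

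## II. Gauge invariant formulation

We attach $M$ probes to a scattering region of $N$ spin orbitals ($\hbar=k_B=1$):

$$\hat H=\sum_{k\alpha}(\epsilon_{k\alpha}+qV_\alpha)c^\dagger_{k\alpha}c_{k\alpha}+H_{cen}+\sum_{k\alpha,i}\big[\lambda_{k\alpha,i}\,c^\dagger_{k\alpha}d_i+h.c.\big],\tag{1}$$

$$H_{cen}=\sum_{ij}(H+q\phi)_{ij}\,d_i^\dagger d_j+H_{int}.\tag{2}$$

The diagonal matrix $\phi$ is the potential produced by the electrodes, gates included. It shifts by a constant when all their voltages do. The interaction $H_{int}$ is any Hermitian polynomial that conserves the electron number. Energies are measured from the equilibrium Fermi level, so probe $\alpha$ is filled according to $f_\alpha(E)=f(E-qV_\alpha)$ at temperature $T\ge0$.

The probes give the self-energy $\Sigma^r(z)=\sum_\alpha\Sigma^r_\alpha(z-qV_\alpha)$ and the linewidths $\Gamma_\alpha=i(\Sigma^r_\alpha-\Sigma^a_\alpha)$, with $\Gamma=\sum_\alpha\Gamma_\alpha$. We assume only that, for some $\sigma>0$, $\|\Sigma^r(z)\|\le\sigma$ whenever $\mathrm{Im}\,z\ge\sigma$. This holds for every bounded coupling and also in the wideband limit.

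At $t=0$ the probes are connected to the scattering region, whose state commutes with its electron number. By a steady state we mean any limit point of the long-time averages. In the wideband case the bandwidth is sent to infinity as well. Limit points exist because $N$ is finite, and we shall not need their uniqueness. We write $\rho_{ij}=\langle d_j^\dagger d_i\rangle$ for the exact density matrix and $n_i=\rho_{ii}$.

To express the currents, divide the orbitals into $M$ groups with projectors $P_\alpha$. Probe $\alpha$ must couple only to group $\alpha$, and $H_{int}$ must conserve the electron number of each group. This is possible for density-density interactions with separate contacts. For tight-binding probes it can always be arranged by moving their first layers into the scattering region. The continuity equation for group $\alpha$ then gives the exact electric current $J_\alpha=qI_\alpha$ entering from that probe:

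$$I_\alpha=\mathrm{Tr}(\rho j_\alpha),\qquad j_\alpha=i[P_\alpha,H],\qquad \sum_\alpha j_\alpha=0.\tag{3}$$

The single-particle equations that we propose are

$$G^r(E)=\frac1{E-H-qU-V_{xc}-\Sigma^r},\tag{4}$$

$$\rho_s=\int\frac{dE}{2\pi}\,G^r\sum_\beta f_\beta\Gamma_\beta\,G^a+\rho_b,\tag{5}$$

$$U_i=\phi_i+q\sum_jW_{ij}\big[(\rho_s)_{jj}-n_j^0\big],\tag{6}$$

$$V_{xc}=v_{xc}+\sum_{\alpha=1}^{M-1}a_\alpha j_\alpha,\tag{7}$$

$$I_\alpha=\sum_\beta\int\frac{dE}{2\pi}\mathrm{Tr}[\Gamma_\alpha G^r\Gamma_\beta G^a](f_\alpha-f_\beta)-i\,\mathrm{Tr}\big(\rho_s[P_\alpha,V_{xc}]\big).\tag{8}$$

Equation (6) is the integrated Poisson equation, with Green's function $W$ and background density $n^0$. The matrix $v_{xc}$ is diagonal and the $a_\alpha$ are real numbers. A field coupled to the current operator has been used before as a Lagrange multiplier in constrained energy minimization [13]. Here it acts in an open system whose probes are kept at their true voltages.

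The term $\rho_b$ is the charge in bound states, whose occupations must lie between $f_{\min}=\min_\alpha f_\alpha$ and $f_{\max}=\max_\alpha f_\alpha$. Precisely, $\rho_b$ is the total mass of a matrix measure lying between $f_{\min}\mathcal A_{sing}$ and $f_{\max}\mathcal A_{sing}$, where $\mathcal A_{sing}$ is the singular part of the spectral measure of $G^r$. At $T=0$ we assign $f_{\min}=0$ and $f_{\max}=1$ at their jumps.

For $a_\alpha=0$ the last term of Eq. (8) vanishes. Without bound states we then recover the equations of Ref. 2. Our main result is the following.

*At any bias and temperature, if no eigenvalue of $\rho$ equals 0 or 1, there is a $V_{xc}$ of the form (7) for which Eqs. (4)–(8) have a solution with the exact $n_i$ and $I_\alpha$. If only the charges are required, it suffices that $0<n_i<1$, and a local potential $V_{xc}=v_{xc}$ is enough.*

The statement about the charges does not need the division into groups.

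Both statements are gauge invariant. A common shift of the voltages adds a multiple of the total electron number to $\hat H$, and so leaves $\rho$ unchanged. In Eqs. (4)–(8) it is absorbed by shifting $U$ and $E$, with the same $V_{xc}$.

## III. Results

We first prove the result just stated. We then derive a bound obeyed by all non-interacting wideband conductors, and show that a conductor with a Hubbard term violates it.

### A. Exchange and correlation potential at arbitrary bias

Put $w=qU+V_{xc}$ and $\Delta=\max_\alpha|qV_\alpha|$, and let $\|\cdot\|_1$ be the trace norm. We prove a more general statement.

*Let $\mathcal V$ be any real linear space of Hermitian $N\times N$ matrices, and let $\kappa\le\rho\le1-\kappa$ with $\kappa>0$. There are $w\in\mathcal V$ and an allowed $\rho_b$ such that Eqs. (4) and (5) give*

$$\mathrm{Tr}(X\rho_s)=\mathrm{Tr}(X\rho)\ \ \text{for all }X\in\mathcal V,\qquad \|w\|_1\le\frac N\kappa\big(4\|H\|+4\sigma+2\Delta+T\big).\tag{9}$$

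As in Ref. 6, we begin by adding an absorption $\eta>0$. Replace $\Sigma^r$ by $\Sigma^r-i\eta/2$, let $\bar f$ be the mean of the $f_\alpha$, and define

$$A=G^r(\Gamma+\eta)G^a,\qquad F=\sum_\beta f_\beta\Gamma_\beta+\eta\bar f,\qquad g=G^rFG^a,\qquad \rho_\eta(w)=\int\frac{dE}{2\pi}\,g .$$

In the upper half plane $\|G^r(z)\|\le2/\eta$, and $zG^r(z)\to1$ as $z\to i\infty$. Hence $A\,dE/2\pi$ is the whole spectral measure of $G^r$ and has total mass $1$. Moreover $f_{\min}A\le g\le f_{\max}A$.

Both $g(E)$ and $A(E)$ are continuous in $w$, and the integral of $A$ does not depend on $w$. By the generalized dominated convergence theorem, $\rho_\eta(w)$ is continuous.

The key estimate says that a large potential empties or fills an orbital whatever the bias. Let $w\chi=y\chi$ with $\|\chi\|=1$, and let $\nu$ be the probability measure $\langle\chi|A|\chi\rangle dE/2\pi$. Set $B=\|H\|+\sigma+\eta/2$. We have

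$$(z-y)G^r\chi=\chi+G^r(H+\Sigma^r-i\eta/2)\chi .$$

Take $z=y+is$ with $s\ge\sigma$, and use $\|G^r\|\le1/s$. The real part of the scalar product with $\chi$ gives

$$\int\frac{(E-y)^2}{(E-y)^2+s^2}\,d\nu\le\frac Bs .\tag{10}$$

With $s=|y|/2$ it follows that $\nu(|E-y|\ge|y|/2)\le4B/|y|$. For $|y|<2\sigma$ this last bound is trivially true. Therefore, for $y>0$,

$$y\langle\chi|\rho_\eta|\chi\rangle\le4B+yf(y/2-\Delta)\le C_\eta\equiv4B+2\Delta+T,$$

where we used $2Ef(E)\le T$. For $y<0$ the same argument gives $|y|\langle\chi|1-\rho_\eta|\chi\rangle\le C_\eta$.

Write $w=w_+-w_-$ for the decomposition into positive and negative parts. Summing over an eigenbasis gives $\mathrm{Tr}(w\rho_\eta)+\mathrm{Tr}\,w_-\le NC_\eta$. For the target matrix, on the other hand,

$$\mathrm{Tr}(w\rho)+\mathrm{Tr}\,w_-=\mathrm{Tr}(w_+\rho)+\mathrm{Tr}[w_-(1-\rho)]\ge\kappa\|w\|_1 .$$

Subtracting, we obtain

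$$\mathrm{Tr}\big[w\big(\rho-\rho_\eta(w)\big)\big]\ge\kappa\|w\|_1-NC_\eta .\tag{11}$$

Project $\rho-\rho_\eta(w)$ onto $\mathcal V$ with respect to the trace scalar product. This is a continuous vector field on $\mathcal V$, and by Eq. (11) it points outward on every large sphere. By Brouwer's theorem it has a zero $w_\eta$, and Eq. (11) gives $\|w_\eta\|_1\le NC_\eta/\kappa$.

Now let $\eta\to0$ along a sequence for which $w_\eta\to w$. The Green's functions converge for $\mathrm{Im}\,z>0$, so $A\,dE/2\pi$ converges weakly to the spectral measure $\mathcal A$ of the limiting $G^r$. Along a subsequence, $g\,dE/2\pi$ converges weakly to a measure $\mathcal G$ with $f_{\min}\mathcal A\le\mathcal G\le f_{\max}\mathcal A$. Its total mass $\rho_s$ satisfies Eq. (9).

To identify $\mathcal G$, recall that $\Sigma^r$ and the limiting $G^r$ have finite boundary values for almost every $E$. At these energies $A\to G^r\Gamma G^a$, and $g$ tends to the integrand of Eq. (5). Fatou's lemma, applied to $g$ and to $A-g$, bounds the absolutely continuous parts of $\mathcal G$ and $\mathcal A-\mathcal G$ from below by these pointwise limits. The two lower bounds add up to the absolutely continuous part of $\mathcal A$, so both are equalities. The singular part of $\mathcal G$ is then an allowed $\rho_b$. This proves Eq. (9).

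It remains to derive Eq. (8). For $\eta>0$ we have

$$(H+w+\Sigma^r-i\eta/2)\,g-h.c.=G^rF-FG^a .$$

Taking the trace with $P_\alpha$ yields

$$i\,\mathrm{Tr}\big(g[P_\alpha,H+w]\big)=\sum_\beta\mathrm{Tr}[\Gamma_\alpha G^r\Gamma_\beta G^a](f_\alpha-f_\beta)+\eta\,\mathrm{Tr}[\Gamma_\alpha G^rG^a](f_\alpha-\bar f)+\eta\,\mathrm{Tr}[P_\alpha(\bar fA-g)].\tag{12}$$

The energy integral of the last term is $O(\eta)$. Since $\|(\Gamma+\eta)^{1/2}G^r(\Gamma+\eta)^{1/2}\|\le2$, the coefficients of the differences of Fermi functions are at most $4N$. These differences are integrable, so dominated convergence applies. In the limit, the Landauer term of Eq. (8) equals $i\,\mathrm{Tr}(\rho_s[P_\alpha,H+w])$. As $U$ commutes with $P_\alpha$, the right hand side of Eq. (8) equals $\mathrm{Tr}(\rho_sj_\alpha)$.

We finally choose $\mathcal V$ to be spanned by the diagonal matrices and the $j_\alpha$. Define $U$ by Eq. (6) with the exact densities, and put $V_{xc}=w-qU$. Equations (3) and (9) show that the charges and currents are exact and that Eq. (6) holds self-consistently. For the charges alone, take the diagonal matrices for $\mathcal V$ and replace $\rho$ by its diagonal. This completes the proof of the result in Section II.

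If $\rho$ has an eigenvalue 0 or 1, we may apply Eq. (9) to $\kappa+(1-2\kappa)\rho$ and obtain the charges and currents to any accuracy. If $\mathcal V$ contains all Hermitian matrices, the whole of $\rho$ is reproduced.

The potential need not be unique. Take two spinless levels $\pm\delta/2$ with hopping $t_0$, each attached to its own wideband probe of width $\Gamma$, and bias them symmetrically. Symmetry gives $n_1+n_2=1$. At infinite bias, Eq. (5) gives $n_1=1-2t_0^2/(\Gamma^2+\delta^2+4t_0^2)$. Thus $n_1(\delta)$ is not monotonic at large finite bias, and different potentials produce the same charges.

For this reason the exchange-correlation functional should be regarded as set valued. At fixed voltages, let $\mathcal X(w,\rho_b)$ be the set of external potentials for which the many-body problem has the charges and currents computed from $w$ and $\rho_b$. The Hartree-exchange-correlation functional $w-\mathcal X(w,\rho_b)$ makes no reference to the applied potential. Requiring it to contain $w-q\phi$ closes the equations. By construction no solution is spurious, and by Eq. (9) no steady state with $0<\rho<1$ is missed.

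### B. Current bound in the wideband limit

We next ask how much current the Landauer term can carry when the charges are prescribed. Let each channel $c$ be attached to its own orbital $e_c$, with an energy independent width $\Gamma_c>0$. Its reservoir has temperature $T>0$ and any chemical potential. The single-particle Hamiltonian $h$ is any Hermitian matrix of any size.

Write $Q_c=1-|e_c\rangle\langle e_c|$, and let $\tau_c=\|Q_che_c\|$ be the total hopping out of the contact orbital. In this subsection $n_c$ is the occupation of that orbital and $I_c$ is the Landauer current.

*Every such conductor obeys*

$$\sum_cn_cI_c\ge-\sum_c\Gamma_c\Big(\frac{\tau_c}{8T}\Big)^2.\tag{13}$$

*With two channels, a current from the less occupied to the more occupied contact orbital is bounded independently of the widths:*

$$I_1(n_1-n_2)\le0\quad\Longrightarrow\quad|I_1|\le\frac{\max(\tau_1^2,\tau_2^2)}{2T}.\tag{14}$$

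Eigenvectors of $h$ that vanish on all contact orbitals affect none of these quantities, and we discard them. Then $L=h-i\Gamma/2$ has its spectrum in the open lower half plane, and $\rho_b=0$. Equation (5) and $LG^r=EG^r-1$ give

$$L\rho_s-\rho_sL^\dagger=\sum_c\Gamma_c\int\frac{dE}{2\pi}f_c\big(G^r|e_c\rangle\langle e_c|-h.c.\big).$$

Multiply by $\rho_s$ and take the trace. With $r_c=Q_c\rho_se_c$, the result is

$$\sum_c\Gamma_c\big(n_c^2+\|r_c\|^2\big)=-2\sum_c\Gamma_c\int\frac{dE}{2\pi}f_c\,\mathrm{Im}\langle e_c|\rho_sG^r|e_c\rangle .$$

The Landauer formula can be written as $I_c=-\Gamma_c\big[n_c+\int(dE/\pi)f_c\,\mathrm{Im}\,G^r_{cc}\big]$. Separating the diagonal element of $\rho_s$, we find

$$\sum_cn_cI_c=\sum_c\Gamma_c\big[\|r_c\|^2+2\,\mathrm{Im}\langle r_c|\xi_c\rangle\big],\qquad \xi_c=\int\frac{dE}{2\pi}f_c\,Q_cG^re_c .\tag{15}$$

To estimate $\xi_c$, put $\psi(s)=Q_ce^{-iLs}e_c$. It satisfies $\psi(0)=0$ and

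$$i\dot\psi=Q_cLQ_c\,\psi+Q_che_c\,\langle e_c|e^{-iLs}|e_c\rangle .$$

Both $L$ and $Q_cLQ_c$ generate contractions, so $\|\psi(s)\|\le\tau_cs$. Furthermore,

$$Q_cG^re_c=-\partial_E\int_0^\infty ds\,e^{iEs}\,\psi(s)/s .$$

We integrate by parts in $E$ and use $|\int dE\,e^{iEs}\partial_Ef_c|=\pi Ts/\sinh\pi Ts$. This gives

$$\|\xi_c\|\le\frac{\tau_c}{2\pi}\int_0^\infty\frac{\pi Ts\,ds}{\sinh\pi Ts}=\frac{\tau_c}{8T}.$$

Equation (15) therefore implies

$$\sum_cn_cI_c\ge\sum_c\Gamma_c\|r_c\|\Big(\|r_c\|-\frac{\tau_c}{4T}\Big).\tag{16}$$

Minimizing over $\|r_c\|$ gives Eq. (13).

For two channels the left hand side of Eq. (16) is $I_1(n_1-n_2)$. If it is not positive, then $\|r_c\|\le\tau_c/4T$ for at least one $c$. The continuity equation at that orbital gives $|I_c|=2|\mathrm{Im}\langle Q_che_c|r_c\rangle|\le2\tau_c\|r_c\|$. Equation (14) follows.

### C. I-V curve with Hubbard U term

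Consider two dots in series, with $H_{cen}=H_0+H_t$ and

$$H_0=\sum_{i=1,2}\Big[\Big(\mu_i-\frac{U_1}2\Big)\hat n_i+U_1\hat n_{i\uparrow}\hat n_{i\downarrow}\Big],\qquad H_t=t_0\sum_\sigma\big(d^\dagger_{1\sigma}d_{2\sigma}+h.c.\big).\tag{17}$$

Here $\mu_i=qV_i$ and $U_1>0$, and $\sigma$ now labels spin. Each level follows the voltage of its own probe, so the model is gauge invariant and we may choose $\mu_2=-\mu_1$.

Dot $i$ couples to probe $i$ with linewidth $\Gamma D^2/[(E-\mu_i)^2+D^2]$ for each spin, and we let $D\to\infty$. The dots start in a state invariant under spin rotations. Define

$$\delta=\mu_1-\mu_2-U_1,\qquad a=f(-U_1/2),\qquad b=1-a,\qquad \theta=a-b=\tanh(U_1/4T).$$

*Fix $U_1/T$, $t_0/\Gamma>0$ and $\delta/\Gamma$, and let $\varepsilon=\sqrt{\Gamma/T}\to0$. In every steady state the particle current from dot 1 to dot 2 and the total occupations of the dots satisfy*

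$$\frac I\Gamma=\frac{\theta}{\mathcal R+(4\Gamma^2+\delta^2)/2t_0^2}+O(\varepsilon),\qquad \mathcal R=\frac5{4a}+\frac3{4b}+\frac a{1+a},\tag{18}$$

$$n_1=1-\frac I{2a\Gamma}+O(\varepsilon),\qquad n_2=1+\frac I{2a\Gamma}+O(\varepsilon).\tag{19}$$

The derivation goes through a weak coupling master equation of the type justified by Davies [14]. Such equations are familiar for double dots [15]. We need an error estimate that holds in the steady state and uniformly in $D$, so we derive it here. Below, constants $C$ depend only on the three fixed ratios, and $\Gamma\le T\le D$.

Let $X$ be a Hermitian operator of the dots that conserves their total electron number. For one channel put $d=d_{i\sigma}$ and $Y=[d,X]$. This channel contributes $2\,\mathrm{Re}\,i\sum_k\lambda_k\langle c_k^\dagger Y\rangle$ to $d\langle X\rangle/dt$, where we take $\lambda_k$ real.

Let $\omega_k$ and $f_k$ be the energy and the initial occupation of mode $k$. Its equation of motion gives

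$$c_k^\dagger(t)=e^{i\omega_kt}c_k^\dagger(0)+i\lambda_k\int_0^tds\,e^{i\omega_ks}d^\dagger(t-s).$$

Wick's theorem in the initial state of the probe gives $\langle c_k^\dagger(0)Y(t)\rangle=f_k\langle\{c_k^\dagger(0),Y(t)\}\rangle$. Also $\{c_k^\dagger(t),Y(t)\}=0$. Combining these three relations, as in Ref. 3, the exact contribution of the channel is

$$-2\,\mathrm{Re}\int_0^tds\,e^{i\mu_is}\Big(\tfrac12R(s)\big\langle[d^\dagger(t-s),Y(t)]\big\rangle+iK(s)\big\langle\{d^\dagger(t-s),Y(t)\}\big\rangle\Big),\tag{20}$$

with

$$R(s)=\frac{\Gamma D}2e^{-Ds},\qquad K(s)=\int\frac{dE}{2\pi}\,\zeta(E)\sin Es,\qquad \zeta(E)=\frac\Gamma2\,\frac{D^2}{E^2+D^2}\tanh\frac E{2T}.$$

We have $\int|\zeta'|\,dE\le C\Gamma$ and $\int|\zeta'''|\,dE\le C\Gamma/T^2$. Integration by parts then gives $|K(s)|\le C\Gamma/[s(1+T^2s^2)]$, uniformly in $D$.

We now compare the evolution of $d$ with that in the isolated dot. Under the quadratic Hamiltonian $H'=\hat H-H_{cen}$, the operator $d$ evolves into $u(s)d$ plus a linear combination of probe operators. The amplitude obeys $\dot u(s)=-\int_0^sds'\,e^{-i\mu_is'}R(s')u(s-s')$ and $|u|\le1$, so $|\dot u|\le\Gamma/2$. Hence

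$$\|e^{iH's}de^{-iH's}-d\|^2=2[1-\mathrm{Re}\,u(s)]\le\Gamma|s| .$$

Since $H_{cen}$ is a polynomial in the $d$'s with coefficients of order $T$, it changes by at most $CT\sqrt{\Gamma|s|}$ under this evolution. Duhamel's formula in the interaction picture of $H'$, together with $\|H_t\|\le C\Gamma$, gives

$$\big\|e^{-i\hat Hs}d^\dagger e^{i\hat Hs}-e^{-iH_0s}d^\dagger e^{iH_0s}\big\|\le C\sqrt{\Gamma s}\,(1+Ts),\qquad s\ge0 .\tag{21}$$

The integral of the right hand side against $R+|K|$ is at most $C\Gamma\varepsilon$. With an error $C\Gamma\varepsilon\|X\|$ we may therefore replace $e^{i\mu_is}d^\dagger(t-s)$ in Eq. (20) by the value at time $t$ of

$$\cos(U_1s/2)\,d^\dagger+i\sin(U_1s/2)\,(d_-^\dagger-d_+^\dagger),\qquad d_-=d\,(1-\hat n_{i\bar\sigma}),\quad d_+=d\,\hat n_{i\bar\sigma}.$$

The Jacobi identity shows that $\{d^\dagger,[d,X]\}$ is Hermitian. The term containing $K\cos(U_1s/2)$ is thus purely imaginary and drops out. As $t,D\to\infty$, the integrals of $R\cos(U_1s/2)$, $R\sin(U_1s/2)$ and $K\sin(U_1s/2)$ tend to $\Gamma/2$, $0$ and $\Gamma\theta/4$, respectively. The time average of $d\langle X\rangle/dt$ vanishes. Hence every steady state obeys

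$$\big|\langle i[H_{cen},X]+\mathcal DX\rangle\big|\le C\Gamma\varepsilon\|X\|,\tag{22}$$

where

$$\mathcal DX=\frac\Gamma2\sum_{i\sigma}\sum_{\nu=\pm}\Big[f_\nu\big(dXd_\nu^\dagger+d_\nu Xd^\dagger\big)+(1-f_\nu)\big(d_\nu^\dagger Xd+d^\dagger Xd_\nu\big)\Big]-\tfrac12\{\Lambda,X\}.\tag{23}$$

Here $f_-=a$, $f_+=b$ and $\Lambda=2\Gamma\sum_i[b\,p_i+a(1-p_i)]$, with $p_i$ the projector on single occupancy of dot $i$. By linearity, Eq. (22) extends to non-Hermitian $X$.

To solve Eq. (22), note that the eigenvalues of $H_0$ at $\delta=0$ are multiples of $U_1/2$. By Eq. (22), an operator connecting two different such eigenvalues has expectation value $O(\varepsilon^2)$. Such operators can therefore be dropped from terms that already carry a factor $\Gamma$ or $t_0$.

The only transfer from dot 1 to dot 2 that conserves this energy takes the occupations $(1,1)$ to $(0,2)$. By spin symmetry it involves only the singlet $|S\rangle$. Put $Z=|02\rangle\langle S|$ and $z=\langle Z\rangle$. We may then replace $H_t$ by $\sqrt2\,t_0(Z+Z^\dagger)$. Up to errors $O(\Gamma\varepsilon)$, which we omit in what follows,

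$$I=\langle i[H_t,\hat n_2]\rangle=2\sqrt2\,t_0\,\mathrm{Im}\,z .$$

The operator $\mathcal DZ$ is a spin scalar that transfers one electron from dot 1 to dot 2. Its energy conserving part is thus a multiple of $Z$. Only the anticommutator in Eq. (23) contributes to the coefficient, which is $-\frac12(4\Gamma a+4\Gamma b)=-2\Gamma$. With $P_S=|S\rangle\langle S|$ and $P_{02}=|02\rangle\langle02|$, Eq. (22) for $X=Z$ gives

$$(2\Gamma+i\delta)z=i\sqrt2\,t_0\langle P_S-P_{02}\rangle,\qquad I=\frac{8t_0^2\Gamma}{4\Gamma^2+\delta^2}\langle P_S-P_{02}\rangle.\tag{24}$$

On the occupation probabilities of one dot, $\mathcal D$ acts as a rate equation. The rate is $\Gamma a$ for $0\to\sigma$ and $2\to\sigma$, and $\Gamma b$ for the reverse steps. Its three decay modes [16] are the charge $m_i=\hat n_i-1$, the operator $\pi_i=p_i-a$, and the Pauli spin vector $\mathbf s_i$:

$$\mathcal Dm_i=-2\Gamma a\,m_i,\qquad\mathcal D\pi_i=-2\Gamma\pi_i,\qquad\mathcal D\mathbf s_i=-2\Gamma b\,\mathbf s_i .$$

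For a product of modes of different dots the rates add. Let $O$ be one of the operators in the table below, with rate $\gamma_O$ and with eigenvalues $O_S$ and $O_{02}$ in the two resonant states. Equation (22) gives $\gamma_O\langle O\rangle=I\,(O_{02}-O_S)$.

| $O$ | $\gamma_O/\Gamma$ | $O_{02}-O_S$ |
|---|---|---|
| $m_1$, $m_2$ | $2a$ | $-1$, $+1$ |
| $\pi_1+\pi_2$ | $2$ | $-2$ |
| $\mathbf s_1\cdot\mathbf s_2$ | $4b$ | $3$ |
| $\pi_1m_2-m_1\pi_2$ | $2(1+a)$ | $-2a$ |
| $m_1m_2$ | $4a$ | $-1$ |

The first row is Eq. (19). Next use $4P_S=p_1p_2-\mathbf s_1\cdot\mathbf s_2$ and $4P_{02}=(b-\pi_1-m_1)(b-\pi_2+m_2)$. These give

$$4(P_S-P_{02})=\theta+(\pi_1+\pi_2)-\mathbf s_1\cdot\mathbf s_2-b(m_2-m_1)+(\pi_1m_2-m_1\pi_2)+m_1m_2 .$$

Inserting the table, we obtain

$$4\langle P_S-P_{02}\rangle=\theta-\frac I\Gamma\Big[1+\frac3{4b}+\frac ba+\frac a{1+a}+\frac1{4a}\Big]=\theta-\frac{\mathcal RI}\Gamma .\tag{25}$$

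Equations (24) and (25) yield Eq. (18). The term $3/4b$ in $\mathcal R$ is the Pauli spin blockade.

### D. Exchange and correlation bias

By Eqs. (18) and (19), for small $\Gamma/T$ the exact current is positive and of order $\Gamma$, while $n_1<n_2$. The bias drives electrons from the emptier dot into the fuller one.

Suppose that a non-interacting conductor with the same hopping $t_0$ and temperature $T$ reproduces the four occupations $n_{i\sigma}=n_i/2$. We allow it arbitrary local potentials, arbitrary probe voltages and even arbitrary wideband contact widths. Applying Eq. (14) to each spin, its total Landauer current from dot 1 to dot 2 obeys $I_s\le t_0^2/T$. We conclude the following.

*For every $U_1/T>0$, $t_0/\Gamma>0$ and $\delta/\Gamma$, and all sufficiently small $\Gamma/T$, no local potential and exchange-correlation bias reproduce the charges and the current of the conductor (17). Every choice that gives the correct charges satisfies*

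$$\frac{I_s}{I}\le\frac\Gamma T\cdot\frac{\mathcal Rt_0^2/\Gamma^2+2+\delta^2/2\Gamma^2}{\theta}\,[1+O(\varepsilon)].\tag{26}$$

For example, take $U_1=2T\ln3$, $t_0=\Gamma$ and $\delta=0$. Then $a=3/4$, and the limiting values are $I=21\Gamma/298$ and $n_2-1=1-n_1=7/149$. The Landauer current cannot exceed $\Gamma^2/T$.

The reason is that the exact current passes from the lower Hubbard level of dot 1 to the upper Hubbard level of dot 2. A Kohn-Sham dot has only one level. The charge pins that level near the chemical potential of its own probe, and the two Kohn-Sham levels are then out of resonance unless the effective bias is too small to drive the current.

The excluded class contains the local theory of Ref. 2, with any $V_{xc}$, and the lattice i-DFT equations of Ref. 12. Since $h$ is arbitrary in Eq. (14), additional orbitals and spin-conserving nonlocal potentials do not help unless the hopping out of a contact orbital reaches $\sqrt{TI}$. This is larger than $t_0$ by a factor of order $\sqrt{T/\Gamma}$.

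There is no conflict with the small-bias uniqueness theorem of Ref. 10, which does not assert existence. The other failures of Kohn-Sham representability known to us concern transverse currents [17], time evolution on a lattice [18] and a ground state in the continuum [19].

Equations (4)–(8), in contrast, do describe this conductor. For each spin, the diagonal elements of $\rho$ tend to $\frac12\mp I/4a\Gamma$, and $I/4a\Gamma\le1/5$ because $\mathcal R\ge5/4a$. The off-diagonal element tends in modulus to $|z|/\sqrt2\le1/\sqrt8$. For small $\Gamma/T$ the eigenvalues of $\rho$ therefore lie between $0.09$ and $0.91$. By Section III A, a local potential and a single coefficient $a_1$ give the exact charges and current at the true bias.

## IV. Summary

We have extended the gauge invariant NEGF-Poisson theory to equations that can be made exact for interacting multi-probe conductors at arbitrary bias. A local exchange-correlation potential suffices for the charge pile-up, without the wideband limit and with bound states included. The currents require only $M-1$ further real parameters and the commutator term in Eq. (8). Some such extension is unavoidable: non-interacting electrons obey the bound (14), and two Hubbard dots violate it by an arbitrarily large factor. The representability assumption of steady-state density functional theory is therefore true for the density and false for the density together with the current.

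Our results are for finite tight-binding regions, and the counterexample uses wideband contacts at nonzero temperature. As in equilibrium density functional theory, the existence proof does not supply an explicit functional. Constructing approximations for $a_\alpha$ is the natural next step, and Eqs. (18) and (19) provide a controlled test for them.
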